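# Continuous $k$-Center on Trees in $O(n\log\log n)$ Expected Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a tree with $n$ vertices and edge lengths, modelling a road network. A call for service may come from any point of any edge, and a facility may be built at any point. The *continuous $k$-center problem* asks for $k$ facility sites that minimize the largest distance from a point of $T$ to its nearest facility. When calls or facilities are confined to vertices, linear time algorithms have been known since 1991. For the continuous problem the best bound has been $O(n\log^2 n)$ since 1987. This paper gives a deterministic $O(n\log n)$ algorithm and a randomized exact algorithm with expected time $O(n\log\log n)$, for every $k$. Both solve a more general problem, finding the threshold of a *circular program*. This yields the same bounds for continuous dispersion and for two tree partitioning problems, one of which previously took quadratic time.

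## 1 Introduction

*Center problems* model the placement of emergency facilities in a network. Every client is served by its nearest facility, and the cost of a placement is the longest resulting trip. Clients may sit at vertices or anywhere along edges, and so may facilities. This gives four classical versions of the $k$-center problem.

On trees, Frederickson [9] solved three of them in $O(n)$ time. The fourth, in which neither clients nor facilities are restricted, is the *continuous* problem studied here. It is harder because one edge may hold many centers. The optimal radius has the form $d/2j$, where $d$ is a distance between two leaves and $j\le k$ [5], so there can be on the order of $n^2k$ candidates.

Chandrasekaran and Tamir [5] gave an $O((n\log k)^2)$ algorithm. Megiddo and Tamir [16] obtained $O(n\log^3 n)$, independent of $k$, and Cole's refinement of parametric search [7] lowered this to $O(n\log^2 n)$.

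The same two papers gave $O(n\log^2 n)$ for weighted clients at vertices. Wang and Zhang [18] later improved that bound to $O(n\log n)$, but their survey still lists $O(n\log^2 n)$ for the continuous problem. To our knowledge it has remained open whether the continuous problem can be solved any faster.

### 1.1 Our contributions

We show that $O(n\log n)$ time suffices, and that randomization gives less.

**Theorem 1.** *For every $k$, the continuous $k$-center problem on a tree can be solved in $O(n\log n)$ deterministic time. It can also be solved in $O(n\log\log n)$ expected time by an algorithm that never errs.*

Our starting point is Chen and Golin's algorithm for sink evacuation on trees [6]. They also lacked a small candidate set, and they combined two ingredients.

1. A greedy feasibility test that peels finished subtrees off the tree.
2. *Interference*, a form of Megiddo's parametric search [14, 15]. The test is run with the optimum unknown. Whenever a comparison cannot be decided, a separate test narrows an interval containing the optimum.

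The running time is essentially the number of interferences times the cost of a test. For our problem both factors can be linear, so we reduce both.

Sections 4 and 5.2 compress the tree until a test takes $n/\mathrm{polylog}\,n$ time. The idea of making tests faster during the search is Frederickson's [9, 10]. Letting different parts of the computation advance at different speeds is Cole's [7].

Section 5.3 then runs the sequential test with interference. Sorting a small random sample beforehand leaves only polylogarithmically many interferences in expectation. Random sampling is a standard tool in parametric search, e.g., [13]. Here we use it to show that a few quantities are involved in all the remaining undecided comparisons.

The method has further consequences. Shier [17] proved that the largest possible minimum distance among $k+1$ points of a tree is twice the optimal continuous $k$-center radius. Theorem 1 therefore also solves *continuous dispersion*.

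In *max-min edge-partitioning*, $k-1$ cuts on edges must split $T$ into $k$ subtrees, the smallest of which is as large as possible. When size means total length [3], the best bounds we know of are $O(n^2\log\min(k,n))$ [11] and then $O(n^2)$ [12]. When size means diameter, the bound is $O(n\log^2 n)$ [11].

**Theorem 2.** *The optimal values of both max-min edge-partitioning problems can be found within the bounds of Theorem 1.*

## 2 Formal definition of the continuous $k$-center problem

Let $T$ be a tree with $n\ge4$ vertices and positive edge lengths. We regard each edge as a line segment, so $T$ is a metric space with distance $d$. The problem is to compute
$$r^*=\min_{S\subseteq T,\ |S|\le k}\ \max_{x\in T}\ \min_{s\in S} d(x,s).$$
The minimum is positive, and it is attained by compactness. Once $r^*$ is known, the greedy covering procedure of [5] lists the centers in $O(n+k)$ time.

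We use a real RAM that can take ceilings of numbers of magnitude $O(n+k)$. This is the operation that counts the centers along a long edge in one step. Logarithms are to base 2.

It is convenient to fix the radius and stretch the tree. Let $\nu(T)$ be the least number of closed balls of radius $1/2$ that cover $T$. Let $\mu T$ be $T$ with all lengths multiplied by $\mu>0$. Then
$$\nu(\mu T)\le k\iff \mu\le 1/(2r^*).\tag{1}$$

### 2.1 General problem formulation

Our algorithms use only a few properties of covering, which we now isolate.

**Definition 1 (Tables).** A *circle map* is a nondecreasing function $f:\mathbb R\to\mathbb R$ with $f(x+1)=f(x)+1$. A *table* of *size* $m$ for $f$ consists of:

- *breakpoints* $0<p_1<\dots<p_m=1$, where we also put $p_0=0$;
- a real *shift* $s$, and the integer $\lceil f(1)\rceil$;
- a formula for $f$ on each *piece* $(p_{i-1},p_i]$. On a *flat* piece it is a *constant* $c_i$. On a *sloped* piece it is $x+s+z_i$, with $z_i$ an integer.

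Integer translates of pieces are also called pieces. A table evaluates $f$ in $O(1+\log m)$ time. All its sloped pieces have the same shift modulo 1, which will be essential in Section 5.3.

**Definition 2 (Circular programs).** Take a rooted tree with at most $n$ leaves in which every internal node, or *gate*, has two children. An *arc* leads upward from every node, including the root. Arc $e$ has length $\ell_e\ge0$, and the total length $\Lambda$ is positive. We are also given an integer $k\geq 1$ and a commutative operation $\oplus$ on $\mathbb R$.

For $\mu>0$, each leaf emits $0$, each arc $e$ adds $\mu\ell_e$, and each gate combines its inputs by $\oplus$. Let $F(\mu)$ be the value at the top of the root arc. We call this a *circular program* if the following hold.

1. (Periodicity) $(x+1)\oplus y=(x\oplus y)+1$, and $|(x\oplus y)-x-y|\le1$.
2. (Small tables) For $b\in(0,1]$, the function $x\mapsto x\oplus b$ is a circle map with a table of size at most 3. Its breakpoints, constants and shift have the form $z$ or $z\pm b$, with $z$ an integer. The table is found in $O(1)$ time by comparing $b$ with fixed numbers.
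3. (Threshold) There is a $\mu^*>0$ such that $F(\mu)\le k$ if and only if $\mu\le\mu^*$.

## 3 Overview

Both algorithms repeatedly solve the following decision problem.

| Problem | Feasibility test |
|---|---|
| Input | A circular program and a value $\mu>0$ |
| Output | "Feasible" if $F(\mu)\le k$, and "infeasible" otherwise |

Direct evaluation takes $O(n)$ time. Our general result says that optimization costs little more.

**Theorem 3.** *The threshold $\mu^*$ of a circular program can be computed exactly in $O(n\log n)$ deterministic time, and in $O(n\log\log n)$ expected time.*

Section 4 shows that covering is a circular program, and explains how to compress a program for one fixed $\mu$. Section 5 proves Theorem 3.

## 4 Bounded cost $k$-center (feasibility test)

### 4.1 Greedy construction

We recast the usual greedy covering [5] as local reductions. A *leg* at $v$ is a path of positive length from $v$ to a leaf, its *tip*, whose inner vertices have degree 2. Deleting a leg keeps $v$.

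**Lemma 4.**

1. *Shortening a leg of length greater than $1$ by $1$ lowers $\nu$ by exactly $1$.*
2. *Suppose $v$ has two legs, of lengths $a\le b\le1$. If $a+b\le1$, deleting the first does not change $\nu$. If $a+b>1$, deleting the second lowers $\nu$ by exactly $1$.*

*Proof.* Let $T'$ be the reduced tree. Moving a center to its nearest point of $T'$ uncovers no point of $T'$. So centers anywhere in $T$ may be used to bound $\nu(T')$, and $\nu(T')\le\nu(T)$. One ball covers the removed segment, so $\nu(T)\le\nu(T')+1$.

(1) In a cover of $T$, a ball containing the tip meets $T'$ in at most one point. The other balls are closed and cover the rest of $T'$, so they cover all of it.

(2) Consider a leg of length $c\le1$ at $v$, and a center covering its tip. If the center is on the leg, slide it toward $v$ until it reaches $v$ or is at distance $1/2$ from the tip. Its ball only grows. If the center is off the leg, it is within $1/2-c$ of $v$. In both cases it ends within $|c-1/2|$ of $v$, so
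$$\text{it covers every point within }\min(c,1-c)\text{ of }v.\tag{2}$$

Suppose $a+b\le1$. Apply (2) with $c=b$ to a cover of $T'$. Since $\min(b,1-b)\ge a$, the deleted leg is covered as well.

Suppose $a+b>1$. In a cover of $T$, the two tips are covered by different centers. The center for the second tip covers no point of $T'$ farther than $1-b$ from $v$. Apply (2) with $c=a$ to the center for the first tip. Since $\min(a,1-a)\ge1-b$, the center for the second tip is not needed for $T'$. ∎

For integers $i,j$ and $a,b\in(0,1]$, define
$$(i+a)\oplus(j+b)=i+j+\begin{cases}\max(a,b)&\text{if }a+b\le1,\\ 1+\min(a,b)&\text{if }a+b>1.\end{cases}\tag{3}$$

The *program of $T$* is built in $O(n)$ time. Root $T$ at a leaf, whose edge becomes the root arc. Merge the two edges at each vertex of degree 2. Replace each vertex with $c\ge2$ children by $c-1$ gates joined by arcs of length $0$.

**Corollary 5.** *With operation (3), $\nu(\mu T)=\lceil F(\mu)\rceil$. The program of $T$ is circular, and $\mu^*=1/(2r^*)$.*

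*Proof.* Two legs at $v$, of lengths $x=i+a$ and $y=j+b$, can be replaced by one leg of length $x\oplus y$ without changing $\nu$. Indeed, shorten them to $a$ and $b$ by Lemma 4(1), and delete one by Lemma 4(2). Then lengthen the survivor by one unit for each unit that $\nu$ has lost.

Doing this at every gate, bottom up, turns $\mu T$ into a path of length $F(\mu)$. That path needs $\lceil F(\mu)\rceil$ balls. The threshold property now follows from (1), and periodicity follows from (3).

The tables for $x\mapsto x\oplus b$ have shift $0$ and are given below. Empty pieces are omitted.

| | first piece | second piece | third piece |
|---|---|---|---|
| $b\le1/2$ | $b$ on $(0,b]$ | $x$ on $(b,1-b]$ | $1+b$ on $(1-b,1]$ |
| $b>1/2$ | $b$ on $(0,1-b]$ | $x+1$ on $(1-b,b]$ | $1+b$ on $(b,1]$ |

Each row is nondecreasing with values in $[b,1+b]$, so it defines a circle map. ∎

Thus Theorem 3 implies Theorem 1.

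For example, let $T$ be a star with three unit edges. Then $F(\mu)=(\mu\oplus\mu)+\mu$. This equals $2\mu$ for $\mu\le1/2$ and $1+2\mu$ for $1/2<\mu\le1$. The jump at $1/2$ says that two centers do no better than one.

### 4.2 Subroutine: Composing tables

A *batch* is a set of comparisons that can all be listed before any of their outcomes is known.

**Lemma 6.** *Given tables for $f$ and $g$ of total size $m$, a table for $g\circ f$ of size at most $m$ can be built in $O(m)$ time. The construction uses no ceilings and $O(\log^2m)$ batches. The new shift is $s_f+s_g$. Up to adding integers:*

- *each new breakpoint is a breakpoint of $f$, or a breakpoint of $g$ minus $s_f$;*
- *each new constant is a constant of $g$, or a constant of $f$ plus $s_g$.*

*Proof.* Let $z=\lceil f(1)\rceil$. The image of $(0,1]$ under $f$ lies in $[f(1)-1,f(1)]\subseteq(z-2,z]$.

Go through the pieces of $f$ in order. List the constant of each flat piece and both ends of the image of each sloped piece. This list $X$ is sorted. Let $Y$ be the sorted list of the ends of the pieces of $g$ in $[z-2,z]$. Both lists have length $O(m)$.

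Locate every element of $X$ in $Y$ as follows. Binary search for the middle element of $X$, then recurse on both sides simultaneously. This takes $O(\log^2m)$ batches. At recursion depth $i$ there are at most $2^i$ searches, in ranges of total length $O(m)$. By concavity they cost $O(2^i\log(2+m/2^i))$, and these costs sum to $O(m)$.

A flat piece of $f$ with constant $c$ now becomes a flat piece with constant $g(c)$. A sloped piece is split at the preimages of those elements of $Y$ that lie in the interior of its image. On each part we compose the two formulas. This gives the stated entries.

The images of distinct sloped pieces are disjoint. The interval $(f(1)-1,f(1)]$ contains exactly one translate of each breakpoint of $g$. So the number of splits is at most the size of $g$.

Finally, $g(1)+z-2\le g(f(1))\le g(1)+z-1$. One more comparison therefore determines $\lceil g(f(1))\rceil$. ∎

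### 4.3 Subroutine: Contraction

We compress the program by standard tree contraction [1]. Each arc carries a circle map, initially $x\mapsto x+\mu\ell_e$.

Suppose a gate has a leaf child whose arc carries $f_1$. Let $f_2$ be the map on the other incoming arc and $f_3$ the map on the outgoing arc. A *shunt* removes the leaf and the gate, and replaces the three arcs by one arc carrying
$$x\mapsto f_3\big(f_2(x)\oplus y\big),\qquad y=f_1(0).$$
This preserves $F(\mu)$. Since $y=f_1(1)-1$, the table of $f_1$ gives both $y$ and $\lceil y\rceil$. Properties 1 and 2 then give a table for $x\mapsto x\oplus y$. Two applications of Lemma 6 give the table of the new arc.

Shunts are planned in *rounds*. If there are $m\ge2$ leaves, at least $m/2$ gates have a leaf child. Take those of even depth or those of odd depth, whichever are more numerous, and do one shunt at each. These shunts use disjoint arcs and remove at least $m/4$ leaves. So at most $n(3/4)^h$ leaves remain after round $h$, and $O(\log n)$ rounds leave a single arc. The plan does not depend on $\mu$ and takes $O(n)$ time to prepare.

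A *task of level $0$* builds the one-piece table of an original arc, which requires finding $\lceil\mu\ell_e\rceil$. A *task of level $h\ge1$* is a shunt of round $h$. Its *children* are the three tasks that produce its input arcs. They have lower levels, and each task has at most one parent.

**Lemma 7.**

1. *There are at most $2n(3/4)^h$ tasks of level $h$.*
2. *The tasks may be performed in any order that puts children before parents. At every moment the current arcs form a tree computing $F(\mu)$, and their tables have total size at most $5n$.*
3. *A task of level $h\ge1$ produces a table of size at most $4\cdot3^h$, using $O(h^2)$ batches of size $2^{O(h)}$. The tasks of one level take $O(n)$ time in total.*

*Proof.* Part 1 follows from the leaf count above.

For part 2, use induction. Once the three input arcs of a task exist, they are the three arcs at its gate in the current tree. The shunt is therefore legal, and it produces the planned arc. By Lemma 6, the size of a table is at most the number of original arcs it replaces plus three times the number of gates it replaces. This gives the bound $5n$.

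For part 3, an arc made at level $h$ replaces at most $3^h$ original arcs, and fewer gates. Tasks of the same level replace disjoint parts of the program. Now apply Lemma 6. ∎

## 5 Full problem: cost minimization

### 5.1 Interference

As in [6], we maintain a *margin*. Ours is an open interval $(L,H)$ with $L\le\mu^*<H$. A test at $\mu\in(L,H)$ sets $L=\mu$ if $\mu$ is feasible, and $H=\mu$ otherwise.

Property 1 gives $|F(\mu)-\Lambda\mu|<n$. We may thus start with $L=\max(0,(k-n)/\Lambda)$ and $H=(k+n)/\Lambda$. From then on,
$$\Lambda(H-L)\le2n.\tag{4}$$

**Lemma 8.** *If all values in the margin would receive the same verdict, then $\mu^*=L$.*

*Proof.* The values in $(\mu^*,H)$ are infeasible, so the whole margin is infeasible. Hence $\mu^*\le L$. ∎

We now leave $\mu$ unspecified and compute with *forms* $\alpha\mu+\beta$. A comparison of two forms is *settled* if its outcome ($<$, $=$ or $>$) is the same throughout the margin. Otherwise the forms are equal at exactly one point of the margin, the *critical value*. If every comparison made in building a table is settled, that table is correct for all $\mu$ in the margin. We call it *valid*, and it stays valid as the margin shrinks.

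A *question* is a value in the margin. It is *answered* once it is no longer in the margin. A test at that value answers it, but so may other tests.

**Lemma 9.** *A batch of $m$ comparisons can be settled in $O(m)$ time with $O(1+\log m)$ successive questions.*

*Proof.* Ask for the median of the critical values still in the margin, found in linear time [4]. When it is answered, at least half of these values have left the margin. Discard them and repeat. ∎

We also need a bound on slopes. If a table represents a part of the program with total length $\Lambda'$, each of its forms has $|\alpha|\le\Lambda'$. The same holds for the value of a subprogram. This follows by induction from property 2 and Lemma 6. By (4), every such form varies by at most $2n$ over the margin. A binary search with $O(\log n)$ settled comparisons therefore fixes its ceiling.

### 5.2 Deterministic approach

**Lemma 10.** *Suppose $N$ leaves remain after round $t$. All tasks of level at most $t$ can be completed, with valid tables, in time $O(n(t+1)+N\log^6n)$, including all tests.*

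*Proof.* Call a task of level at most $t$ *active* if it is unfinished and all its children are finished. Run each active task on forms, using Lemma 9, until it finishes or has an unanswered question. Then repeat the following *step*.

1. Test the median of the questions of the active tasks, using the current partly contracted tree.
2. Resume the tasks whose questions were answered, and start any tasks that become active.

Each step answers at least half of the pending questions. By Lemmas 7 and 9, the tasks of positive level spend $O(nt)$ time on their own work.

Put $\rho_e=\ell_e(H-L)$ for the initial margin, so $\sum_e\rho_e\le2n$. The level-$0$ task for $e$ is a binary search with $O(\log(2+\rho_e))$ questions. These tasks spend $O(n)$ time in total. It remains to bound the cost of the steps.

The number $A$ of active tasks starts at no more than $2n$. It never grows, since a task becomes active only when one of its children finishes. For $j\ge0$, let *epoch $j$* consist of the steps that begin with $n2^{-j}<A\le2n2^{-j}$. There are $O(\log n)$ epochs. Put
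$$W_j=n2^{-j}(j+1)^4.$$

Every unfinished task of level at most $t$ is active or has an active descendant. Tasks of equal level have disjoint sets of descendants. So during epoch $j$, the number of unfinished tasks of level $h\le t$ is at most
$$U_h=2n\min\{2^{-j},(3/4)^h\}.$$
Splitting the sum at $h=3j$ and using $(3/4)^3<1/2$ gives
$$\sum_{h\ge0}U_h(h+1)^3=O(W_j).\tag{5}$$

*Number of steps.* A task of level $h\ge1$ asks $O(h^3)$ questions. For level $0$, note that $\log(2+\rho_e)\le j+1+\rho_e2^{-j}$. The unfinished level-$0$ tasks therefore ask $O(n2^{-j}(j+1))$ questions in total. By (5), only $O(W_j)$ questions are answered during epoch $j$. Each step answers more than $n2^{-j-1}$, so the epoch has $O((j+1)^4)$ steps.

*Cost of a step.* Finding the median and scanning the active tasks take $O(A)$ time. The test evaluates each current arc once. Charge an arc to the unfinished shunt that will consume it. A shunt of level $h\le t$ is charged for at most three arcs, each costing $O(h)$ by Lemma 7(3). These charges total $O(W_j)$ by (5). Only $N-1$ shunts have level above $t$, so there are $O(N)$ other arcs, each costing $O(\log n)$.

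All steps together thus cost
$$\sum_{j=0}^{O(\log n)}O\big((j+1)^4(W_j+N\log n)\big)=O(n+N\log^6n).\qquad∎$$

Take $t$ to be the last round, so that $N=1$ and $t=O(\log n)$. The final table has $f(0)=F(\mu)$, and it fixes $\lceil F(\mu)\rceil$ throughout the margin. Lemma 8 gives $\mu^*=L$. This proves the deterministic part of Theorem 3.

### 5.3 Using random sampling

Each round costs $O(n)$, so a faster algorithm must stop composing tables early. We now show how to pass through a long list of tables without composing them.

A *chain* is a list $f_1,\dots,f_r$ of valid tables for consecutive parts of the program, starting at a leaf. Put $x_0=0$ and $x_i=f_i(x_{i-1})$. To *resolve* the chain is to narrow the margin and find a form equal to $x_r$ throughout it.

**Lemma 11.** *Chains containing $M$ tables of total size $m=O(n)$ can all be resolved in expected time $O(m+M\log^5n)$, plus an expected $O(\log^6n)$ tests.*

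The rest of this subsection proves the lemma. Each question is now answered at once by a test, so a batch costs $O(\log n)$ tests.

**Definition 3 (Marks and clashes).** Let $s_i$ be the shift of $f_i$, and put $S_i=s_1+\dots+s_i$ and $S_0=0$. The *marks* of the chain are the forms

- $p-S_{i-1}$, one for each breakpoint $p$ of each $f_i$;
- $c-S_i$, one for each constant $c$ of each $f_i$.

Two marks of the same chain *clash at $\mu$* if their difference is a nonconstant form whose value at $\mu$ is an integer. They *clash* if this happens at some $\mu$ in the current margin.

There are at most $2m$ marks, and they can be listed in $O(m)$ time. We will twice use the following fact.

> $(*)$ A form that is nonnegative on an open interval and vanishes at a point of it is identically zero.

**Sorting a sample.** Sample each mark independently with probability $q=1/\lceil\log n\rceil^2$. Fix the ceilings of the sampled marks by simultaneous binary searches. Subtract integers to bring these marks into $(0,1]$, and sort the results with Batcher's network [2]. This uses $O(\log^2n)$ batches, hence $O(\log^3n)$ tests. The other work is $O(m+qm\log^2n)=O(m)$ in expectation.

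The sorted order holds throughout the margin, and the reduced marks differ by less than $1$. By $(*)$, no two sampled marks now clash.

**Lemma 12.** *After the sample is sorted, there is a set $K$ of marks that meets every clashing pair and satisfies $\mathbb E|K|\le4/q^2$.*

*Proof.* An *event* is a pair of marks together with a value at which they clash, taken in the margin as it was before sampling. There are finitely many events.

List the events with value greater than $\mu^*$ by increasing value, breaking ties in a fixed way. Scan the list, and *select* an event if it shares no mark with an event selected earlier. The selected pairs are disjoint and do not depend on the sample. So each is wholly sampled with probability $q^2$, independently of the others.

Let $J$ count the selected events before the first wholly sampled one, or all selected events if none is wholly sampled. Then $\mathbb EJ\le1/q^2$. Put the $2J$ marks of these events into $K$.

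Suppose the first wholly sampled selected event exists, and has value $\mu'$. Its marks no longer clash, and $\mu'>\mu^*\ge L$, so $\mu'\ge H$. Every listed event whose value is still in the margin therefore comes earlier in the list. It was either selected or shares a mark with an earlier selected event, so it meets $K$. If no selected event is wholly sampled, every listed event meets $K$.

Treat the events with value at most $\mu^*$ in the same way, by decreasing value. Here $\mu'\le\mu^*<H$ forces $\mu'\le L$. This adds at most $2/q^2$ marks in expectation. ∎

The algorithm never computes $K$. It discovers clashes as it goes and removes them as follows.

**Isolating a mark.** Let $u$ be a mark. For each table $f_i$ of its chain, consider two sequences: the integer translates of its breakpoints, and the integer translates of its constants. List each period by period. Since $f_i$ is a circle map, both are sorted throughout the margin.

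Binary search for $u+S_{i-1}$ in the first sequence, and for $u+S_i$ in the second if it is nonempty. These two forms have slopes at most $3\Lambda$ in absolute value, so they vary by $O(n)$ over the margin. The untranslated breakpoints lie in $(0,1]$, and the untranslated constants lie within $2$ of the known integer $\lceil f_i(1)\rceil$. Each search can therefore be confined to $O(n)$ periods, and makes $O(\log n)$ comparisons.

Run all these searches simultaneously. They take $O(M\log n)$ time and $O(\log^2n)$ tests. Afterwards each searched form stays on one fixed side, possibly with equality, of every term of its sequence. By $(*)$, the mark $u$ clashes with no mark, now or later.

**Running the chains.** After sorting the sample, go through the chains one table at a time. Suppose $x_i$ is known as a form, and $i<r$. We maintain a mark $u$ such that
$$x_i-S_i-u\ \text{ is an integer independent of }\mu.\tag{6}$$
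For $i=0$, take the mark of the breakpoint $1$ of $f_1$.

At the midpoint of the margin, find the piece of $f_{i+1}$ that contains $x_i$. This takes $O(\log n)$ time. Check whether the comparisons of $x_i$ with the two ends of this piece are settled.

- *Both are settled.* Then the piece contains $x_i$ throughout the margin, and its formula gives $x_{i+1}$. If the piece is sloped, (6) continues to hold with the same $u$. If it is flat, (6) holds with the mark of its constant.
- *One is not.* The corresponding end is $p+z$, for a breakpoint $p$ and an integer $z$. Let $w=p-S_i$ be the mark of $p$. By (6), $x_i-(p+z)$ differs from $u-w$ by an integer, so $u$ and $w$ clash. We *interfere*: isolate both marks, and try this table again.

An isolated mark never clashes again. The pairs that cause interferences are therefore disjoint, and each meets $K$. By Lemma 12, the expected number of interferences is at most $4/q^2=O(\log^4n)$. Each costs $O(M\log n)$ time and $O(\log^2n)$ tests. This proves Lemma 11. ∎

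### 5.4 Combining the pieces

*Proof of the randomized part of Theorem 3.* Let $t\geq 0$ be the least number of rounds that leaves $N\le\max(1,n/\log^8n)$ leaves. Then $t=O(\log\log n)$, so Lemma 10 takes $O(n\log\log n)$ time. Keep a copy of the resulting tree for all later tests. Each test now takes $O(N\log n)$ time.

In the working copy, let each arc carry a list of tables, initially of length one. Peel this tree in *stages*.

1. Resolve the chains on all leaf arcs by Lemma 11. This gives a form $y$ for each leaf.
2. If there is only one leaf, then $y=F(\mu)$ throughout the margin. Settle its comparison with $k$, and return $L$.
3. Otherwise, fix $\lceil y\rceil$ and build the table of $x\mapsto x\oplus y$, for all leaves simultaneously. Replace each resolved chain by the one-piece table with constant $y+1$ and shift $0$. This table sends $0$ to $y$.
4. At every gate that had a leaf child when the stage began, shunt one such child. Instead of composing, concatenate the list on the other incoming arc, the table of $x\mapsto x\oplus y$, and the list on the outgoing arc.

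These operations preserve $F$ on the margin, and they preserve the slope bound. The answer is correct by Lemma 8, whatever the random choices.

A leaf survives a stage only if its sibling was a leaf that was removed. So the number of leaves at least halves, and there are $O(\log n)$ stages. All stages together create $O(N)$ new tables, each of size at most 3. Each table belongs to a resolved chain at most once. The terms $O(m)$ of Lemma 11 therefore sum to $O(n)$.

In every stage $M=O(N)$. Steps 2–4 need only $O(N\log n)$ time and $O(\log^2n)$ tests. Each stage uses a fresh sample, so Lemma 11 applies conditionally on the earlier stages. The expected time of all stages is
$$O(n)+O(\log n)\cdot O\big(N\log^5n+\log^6n\cdot N\log n\big)=O(n+N\log^8n)=O(n).\qquad∎$$

### 5.5 Max-min edge-partitioning

*Proof of Theorem 2.* A cut splits one edge at a point, possibly an endpoint. Let $\sigma^*$ be the optimal smallest size, where size is either length or diameter.

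A *packing* is a family of pairwise disjoint closed subtrees, each of size greater than $1$. Let $\pi(T)$ be the largest number of members of a packing. Then
$$\pi(\mu T)\ge k\iff\mu\sigma^*>1.\tag{7}$$
In one direction, $k$ disjoint closed subtrees can be separated by $k-1$ cuts that avoid them. In the other, the parts of a partition become disjoint when their cut edges are trimmed slightly.

For $a,b\in(0,1]$, define $a\oplus b=1$ if $a+b>1$. If $a+b\le1$, define $a\oplus b=a+b$ for length and $a\oplus b=\max(a,b)$ for diameter. Extend by adding integer parts, as in (3). Property 1 is immediate. Property 2 holds with these tables for $x\mapsto x\oplus b$:

- Length: $x+b$ on $(0,1-b]$, and $1$ on $(1-b,1]$. The shift is $b$.
- Diameter: $b$ on $(0,\min(b,1-b)]$, $x$ on $(b,1-b]$, and $1$ on $(1-b,1]$. The shift is $0$.

We need two reductions in place of Lemma 4.

*Shortening a leg of length greater than $1$ by $1$ lowers $\pi$ by exactly $1$.* A member of a packing that meets the removed segment must contain its inner end. So at most one member is lost. Conversely, a packing of the shortened tree can be trimmed to avoid the new tip. This leaves room in the original tree for one more member.

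*Two legs of lengths $a,b\le1$, at a vertex $v$ of degree at least $3$, can be replaced by one leg of length $a\oplus b$ without changing $\pi$.* All three legs have length at most $1$, so a member that meets one of them contains $v$. Only that member is affected, and we may assume it contains the legs entirely.

If $a+b\le1$, the replacement preserves the length of this member. It also preserves whether its diameter exceeds $1$, since the path through both old legs has length at most $1$.

If $a+b>1$, every subtree containing both old legs has size greater than $1$. So does every subtree containing the new leg, except that leg itself. In that case extend it slightly along another edge at $v$. This is possible because the other members are closed and avoid $v$.

Since $T$ is rooted at a leaf, every gate sits at a vertex of degree at least $3$ when it is processed. As in Corollary 5, the reductions turn $\mu T$ into a path of length $F(\mu)$. Hence $\pi(\mu T)=\lceil F(\mu)\rceil-1$. By (7), $F(\mu)\le k$ if and only if $\mu\le1/\sigma^*$. The program is therefore circular, and Theorem 3 finds $\sigma^*=1/\mu^*$. ∎

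## 6 Conclusion

We have lowered the time for the continuous $k$-center problem on trees from $O(n\log^2n)$ to $O(n\log n)$ deterministically, and to $O(n\log\log n)$ in expectation. The same bounds hold for continuous dispersion and for max-min edge-partitioning by length or diameter.

Section 4 expressed the feasibility test through circle maps whose tables compose in linear time. Section 5 used those tables to make tests cheap, and used sampling to make interferences rare.

We have not reached the linear time known for the other three versions of $k$-center. The only superlinear cost in the randomized algorithm is composing the tables of the first $O(\log\log n)$ rounds. Whether that cost can be avoided remains open, as does whether $o(n\log n)$ time is possible without randomization.
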